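\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Hilbert series and syzygies \\ in families of graded algebras and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski proved that connected graded algebras have only finitely many
Hilbert series once the number of generators and the degrees of $\Tor_1$,
$\Tor_2$, and $\Tor_3$ are bounded. We deduce this theorem from the formula for
the dimension of a sum of two subspaces and one application of the Hilbert basis
theorem. We also give a short proof of his theorem that strongly Noetherian
algebras are effectively coherent. This proof uses neither Hilbert schemes nor
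generic flatness, and it works over any field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Consider a graded algebra
$$
   A = k\langle x_1,\dots,x_g\rangle/(f_1,\dots,f_r)
$$
over a field $k$. Fix the degrees of the generators and of the relations, and
let the coefficients of the relations vary. How many Hilbert series can appear?
Similarly, let the coefficients of a homogeneous linear equation
$$
   a_1y_1+\dots+a_sy_s=0
$$
over a fixed graded algebra vary in fixed degrees. Are the modules of solutions
generated in bounded degrees?

In general there are infinitely many Hilbert series~\cite[Example~7.7]{an}, and
the degrees of solutions can be unbounded even over a Noetherian
algebra~\cite[Section~3.2]{lin}. In~\cite{lin}, Piontkovski found a hypothesis
which restores finiteness in each problem. In the first one it is a bound for
the degrees of $\Tor_3^A(k,k)$, and in the second one it is the strong
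Noetherian property. The purpose of this note is to prove both theorems
directly.

\subsection{Motivation}

The known proofs of the first theorem~\cite{lin,sets} order the Hilbert series
lexicographically and verify two chain conditions. Each of them needs a second
family of objects, either auxiliary algebras or syzygy modules. The proof of the
second theorem in~\cite{lin} rests on the theory of noncommutative Hilbert
schemes of Artin and Zhang~\cite{az}. We show that none of these tools is
necessary. No result of~\cite{an,asz,az,lin,sets,pp} is used in our proofs.

\subsection{Notation and assumptions}

A graded algebra $A=\bigoplus_{m\ge0}A_m$ is {\it connected} if $A_0=k$. We put
$A_+=\bigoplus_{m>0}A_m$. Modules over graded algebras are graded right modules,
and unadorned tensor products are taken over $k$. The Hilbert series of $A$ is
$\sum_m(\dim A_m)z^m$.

Following~\cite{lin}, we write $H_iA=\Tor_i^A(k,k)$ and denote by $m_i(A)$ the
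supremum of the degrees in which this space is nonzero. Thus $m_1(A)$ and
$m_2(A)$ are the top degrees of the generators and of the relations in a minimal
presentation of $A$. For a module $L$, the top degrees of its minimal generators
and of its minimal relations are denoted by $m_0(L)$ and $m_1(L)$.

A finitely generated module $M$ is {\it effectively coherent} if
$$
   D_M(d)=\sup\{\,m_1(L)\mid L\subset M,\ m_0(L)\le d\,\}<\infty
$$
for every $d$. A connected algebra $R$ is effectively coherent if the module
$R_R$ is. It is {\it strongly Noetherian} if $R\otimes B$ is right Noetherian
whenever $B$ is a commutative Noetherian $k$--algebra.

\subsection{Results}

Section~\ref{s-series} contains the proof of the main finiteness theorem
of~\cite{lin}.

\begin{theorem}[Theorem~\ref{main}]
For any integers $n,a,b,c$, the connected $k$--algebras $A$ with at most $n$
generators and with $m_1(A)\le a$, $m_2(A)\le b$, $m_3(A)\le c$ have only
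finitely many Hilbert series.
\end{theorem}

The idea is as follows. Write $A=F/I$ with $F$ free, and put $J=F_+IF_++I^2$.
For $m>\max\{b,c\}$, the sum $\dim I_m+\dim J_m$ is determined by the dimensions
of $I$ in lower degrees. Neither summand can increase when the relations are
specialized, so neither can decrease. The argument also shows that the finite
set of series may be chosen independently of the field
(Proposition~\ref{allfields}).

In Section~\ref{s-coh}, which is independent of Section~\ref{s-series}, we prove

\begin{theorem}[Theorem~\ref{sn}]
Over any field, a strongly Noetherian connected algebra is effectively coherent,
and so are all its finitely generated modules.
\end{theorem}

Here we show that any infinite set of equations of the same degrees contains
infinitely many reductions of a single equation over $R\otimes B$, where $B$ is
a principal ideal domain. The solutions of almost all these reductions lift to
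$R\otimes B$, which gives a common degree bound.

\section{Finiteness of the set of Hilbert series}
\label{s-series}

\subsection{The spaces $\Tor_2$ and $\Tor_3$}

Let $F=k\langle x_1,\dots,x_g\rangle$ with $\deg x_i=d_i\ge1$, let
$I\subset F_+^2$ be a homogeneous two-sided ideal, and put
$$
   A=F/I, \qquad J=F_+IF_++I^2 .
$$
The classical formulas of Govorov~\cite{gov} express $H_2A$ and $H_3A$ through
the sum and the intersection of the same two subspaces:
\begin{equation}
\label{gov}
   H_2A=I/(F_+I+IF_+), \qquad H_3A=(F_+I\cap IF_+)/J .
\end{equation}

For completeness, we recall their derivation by Gruenberg's method~\cite{gru}.
Consider the descending chain of ideals $K_0=F$, $K_1=F_+$, $K_{j+2}=K_jI$.
Homogeneous right ideals of $F$ are free, so the $A$--modules
$K_j/K_{j+2}=K_j\otimes_FA$ are free. The inclusions induce a resolution
$$
   \dots\to K_2/K_4\to K_1/K_3\to K_0/K_2\to k\to0,
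$$
since both the kernel and the image at $K_j/K_{j+2}$ are $K_{j+1}/K_{j+2}$.
Applying $-\otimes_Ak$, we get a complex with the terms $K_j/K_jF_+$. Its
homology for $j\ge1$ is $(K_j\cap K_{j-1}F_+)/(K_{j+1}+K_jF_+)$, and the cases
$j=2,3$ are~(\ref{gov}).

\begin{lemma}
\label{count}
For every $m>m_2(A)$ we have
$$
   \dim I_m+\dim J_m+\dim(H_3A)_m=2\sum_{i=1}^g\dim I_{m-d_i}.
$$
\end{lemma}

\begin{proof}
Each of the spaces $(F_+I)_m=\bigoplus_i x_iI_{m-d_i}$ and
$(IF_+)_m=\bigoplus_i I_{m-d_i}x_i$ has dimension $\sum_i\dim I_{m-d_i}$.
By~(\ref{gov}), their sum is $I_m$, and their intersection has dimension
$\dim J_m+\dim(H_3A)_m$.
\end{proof}

\subsection{Algebras with bounded $\Tor_3$}

\begin{theorem}[{\cite[Theorem~2.2]{lin}}]
\label{main}
For any integers $n,a,b,c$, the connected $k$--algebras $A$ with at most $n$
generators and with $m_1(A)\le a$, $m_2(A)\le b$, $m_3(A)\le c$ have only
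finitely many Hilbert series.
\end{theorem}

The case $(a,b,c)=(1,2,3)$ is due to Polishchuk and Positselski~\cite{pp}. The
general case was derived in~\cite{lin} from Anick's ascending chain
condition~\cite[Theorem~4.3]{an}, applied both to $A$ and to the regraded
algebra $\bigoplus_j I^j/I^{j+1}$. The simplest earlier proof known to us is
in~\cite{sets}. There Anick's theorem is first extended to modules over varying
algebras, and then applied to a syzygy module to obtain the descending chain
condition.

Like~\cite{an,pp,sets}, we use rank conditions on a space of relations. The idea
that exactness forces semicontinuous ranks to be constant, one degree at a time,
comes from the deformation theory of Koszul algebras; see~\cite{dr}
and~\cite[Chapter~6]{pp}. Our observation is that Lemma~\ref{count} lets one
apply this idea to just two subspaces of a fixed free algebra.

\begin{proof}[Proof of Theorem~\ref{main}]
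There are finitely many choices for the number and the degrees of minimal
generators, so we may fix the free algebra $F$. A point $p$ of the
finite-dimensional space $E=\bigoplus_{j=1}^b(F_j)^{\oplus\dim F_j}$ is a list
$(f_1,\dots,f_r)$ of homogeneous elements of $F$. Let $I(p)$ be the ideal they
generate, and let $J(p)=F_+I(p)F_++I(p)^2$. Every homogeneous ideal in $F_+$
generated in degrees at most $b$ has the form $I(p)$.

The ideal $I(p)$ is spanned by the products $uf_iv$, where $u,v$ are words. The
ideal $J(p)$ is spanned by those with both $u$ and $v$ nonempty, together with
all products $uf_ivf_jw$. The coefficients of these products are polynomials in
$p$. Therefore each condition of the form $\dim I(p)_m\le\alpha$ or
$\dim J(p)_m\le\beta$ is given by the vanishing of minors, and defines a Zariski
closed subset of $E$.

Let $X_0$ be the set of all $p$ such that $I(p)\subset F_+^2$ and $F/I(p)$
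satisfies the hypotheses. Suppose that $X_0$ yields infinitely many Hilbert
series. Each function $\dim I(p)_m$ takes finitely many values, so we can choose
numbers $\alpha_1,\alpha_2,\dots$ one after another in such a way that every set
$$
   X_m=\{\,p\in X_{m-1}\mid\dim I(p)_m=\alpha_m\,\}
$$
still yields infinitely many Hilbert series.

Let $m>\max\{b,c,0\}$. By Lemma~\ref{count}, the sum $\dim I(p)_m+\dim J(p)_m$
is constant on $X_{m-1}$; denote its value by $\alpha_m+\beta_m$. Then
$$
   X_m=\{\,p\in X_{m-1}\mid\dim I(p)_m\le\alpha_m,\ \dim J(p)_m\le\beta_m\,\}.
$$
Thus, from this degree on, each $X_m$ is obtained from $X_{m-1}$ by imposing
polynomial equations. By the Hilbert basis theorem, finitely many of these
equations imply all the others, so $X_q=X_{q+1}=\cdots$ for some $q$. But then
$\dim I(p)_m=\alpha_m$ for all $p\in X_q$ and all $m\ge1$. Hence $X_q$ yields
only one Hilbert series, a contradiction.
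\end{proof}

\subsection{Varying the field}

The proof gives more than was stated: the field need not be fixed, and $H_3A$
may have infinite dimension.

\begin{prop}
\label{allfields}
Fix integers $n,a,b,c$ and a sequence of integers $(h_m)_{m>c}$. Consider the
connected algebras $A$, over all fields, which have at most $n$ generators and
satisfy $m_1(A)\le a$, $m_2(A)\le b$, and $\dim(H_3A)_m=h_m$ for $m>c$. These
algebras have only finitely many Hilbert series.
\end{prop}

\begin{proof}
Otherwise there is a set $X_0$ of pairs $(k,p)$ which present such algebras,
with the same generator degrees and with infinitely many Hilbert series. Define
$X_m$ as above. For $m>\max\{b,c,0\}$, Lemma~\ref{count} again shows that
$\dim I(p)_m+\dim J(p)_m$ is constant on $X_{m-1}$. In the bases of words, the
minors which cut out $X_m$ in $X_{m-1}$ are polynomials with integer
coefficients, independent of $k$. The Hilbert basis theorem over $\mathbf Z$
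gives the same contradiction.
\end{proof}

\section{Degrees of syzygies}
\label{s-coh}

\subsection{Points and principal ideal domains}

We use one standard fact of commutative algebra, due to Chevalley
(see~\cite[Proposition~7.1.7]{ega}). {\it If $\mathfrak m$ is a nonzero prime
ideal of a Noetherian domain $C$ with fraction field $K$, then there is a
valuation $v:K^*\to\mathbf Z$ which is positive on $\mathfrak m$ and zero on
$C\setminus\mathfrak m$.} For a nonsingular point of a variety, one can take the
order of vanishing. As usual, $v(0)=\infty$.

\begin{lemma}
\label{curve}
Let $S\subset k^N$ be an infinite set. Then there are distinct points
$p_1,p_2,\ldots\in S$, a principal ideal domain $B\supset k$, a point
$t\in B^N$, and pairwise non-associated primes $\pi_1,\pi_2,\ldots\in B$ such
that $t\equiv p_i\pmod{\pi_i}$ for all $i$.
\end{lemma}

The idea of turning infinitely many points into divisors of a Noetherian ring,
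and of testing the strong Noetherian property on this ring, belongs to Artin,
Small, and Zhang. They use an infinite sequence of blowups at a critically dense
set of points; see~\cite[Theorem~1.5]{asz} and~\cite[Section~7]{rog}. We replace
the blowups by a classical construction, the Kronecker function
ring~\cite[Section~32]{gil}, and verify the property we need.

\begin{proof}
Among the infinite subsets of $S$, choose a set $T$ whose vanishing ideal
$\mathfrak p\subset k[t_1,\dots,t_N]$ is maximal with respect to inclusion.
Every infinite subset of $T$ then has the same vanishing ideal. So we may assume
that $T=\{p_1,p_2,\dots\}$ is countable, and every nonzero element of
$C=k[t_1,\dots,t_N]/\mathfrak p$ has only finitely many zeros in $T$. In
particular, $C$ is a domain. Let $K$ be its fraction field.

The ideal $\mathfrak m_i\subset C$ of the point $p_i$ is nonzero, because $T$
contains other points. Choose a valuation $v_i$ for it as above, and extend
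$v_i$ to $K(x)$ by the Gauss rule $v_i(\sum_jc_jx^j)=\min_jv_i(c_j)$. A nonzero
element $f$ of $C$ satisfies $v_i(f)=0$ for almost all $i$, hence so does every
nonzero element of $K(x)$. Put
$$
   B=\{\,f\in K(x)\mid v_i(f)\ge0\ \text{for all } i\,\}\supset C[x].
$$

Given a nonzero ideal $\mathfrak a\subset B$, take $0\ne f\in\mathfrak a$ for
which the nonnegative integer $\sum_iv_i(f)$ is smallest. Let $g\in\mathfrak a$.
Write $f$ and $g$ over a common denominator in $K[x]$, and let $e$ exceed the
degree of the numerator of $f$. The numerators of $f$ and $x^eg$ have no power
of $x$ in common, so
$$
   v_i(f+x^eg)=\min\{v_i(f),v_i(g)\}\quad\text{for all } i.
$$
Since $0\ne f+x^eg\in\mathfrak a$, the choice of $f$ forces $v_i(g)\ge v_i(f)$
for all $i$, that is, $g\in fB$. Thus $B$ is a principal ideal domain.

Let $\pi_i$ generate the prime ideal $\{f\in B\mid v_i(f)>0\}$. This ideal
contains $\mathfrak m_i$, so $\pi_i\ne0$ and the point $t=(t_1,\dots,t_N)$ is
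congruent to $p_i$ modulo $\pi_i$. The primes are pairwise non-associated,
because distinct points of $k^N$ cannot be congruent modulo a proper ideal.
\end{proof}

\subsection{Strongly Noetherian algebras}

For algebraically closed fields, the next statement
is~\cite[Theorem~1.2]{lin}.

\begin{theorem}
\label{sn}
Let $R$ be a strongly Noetherian connected algebra over any field $k$. Then
every finitely generated $R$--module $M$ is effectively coherent. In particular,
$R$ is effectively coherent.
\end{theorem}

\begin{proof}
Fix $d$. Since $R$ is Noetherian, it is finitely generated, so
$\dim M_{\le d}<\infty$. Minimal generators of a submodule $L\subset M$ with
$m_0(L)\le d$ are linearly independent elements of $M_{\le d}$. Hence only
finitely many free modules $P$ occur in the minimal covers $P\to L$, and they
have finite rank. As $m_1(L)=m_0(\ker(P\to L))$, it suffices to fix $P$ and to
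bound $m_0$ for the kernels of all degree-preserving homomorphisms $P\to M$.

Let $\phi_1,\dots,\phi_N$ be a basis of the space of these homomorphisms. For
$p=(\lambda_1,\dots,\lambda_N)\in k^N$, put
$\Omega_p=\ker\sum_j\lambda_j\phi_j$; this is a finitely generated module.
Suppose that the numbers $m_0(\Omega_p)$ are not bounded above. Choose an
infinite set $S\subset k^N$ on which they are positive and pairwise distinct,
and apply Lemma~\ref{curve} to it. Then $m_0(\Omega_{p_i})\to\infty$.

Place $B$ in degree zero, and consider the map
$$
   \phi=\sum_j\phi_j\otimes t_j:\ P\otimes B\to M\otimes B
$$
of finitely generated modules over the right Noetherian ring $R\otimes B$. Its
kernel is generated in degrees at most some $D$. The $B$--torsion of its
cokernel $Q$ is a finitely generated $R\otimes B$--submodule, so it is killed by
a single nonzero $\beta\in B$. For almost all $i$ the prime $\pi_i$ does not
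divide $\beta$. Then $\pi_iB+\beta B=B$, so $\pi_i$ acts injectively on $Q$.

Fix such an $i$, and put $k_i=B/\pi_iB$. Since $t\equiv p_i\pmod{\pi_i}$, the
kernel of the reduction of $\phi$ modulo $\pi_i$ is $\Omega_{p_i}\otimes k_i$.
Every element of this kernel lifts to $\ker\phi$. Indeed, if $\phi(u)=\pi_iw$,
then $w$ vanishes in $Q$. So $w=\phi(u')$ for some $u'$, and
$u-\pi_iu'\in\ker\phi$.

It follows that the $R\otimes k_i$--module $\Omega_{p_i}\otimes k_i$ is
generated in degrees at most $D$, that is,
$(\Omega_{p_i}/\Omega_{p_i}R_+)\otimes k_i$ vanishes in higher degrees. Thus
$m_0(\Omega_{p_i})\le D$ for almost all $i$, a contradiction.
\end{proof}

\end{document}
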